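\documentclass[reqno,12pt]{amsart}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\ve{{\varepsilon}}
\newcommand\mg{{\mathfrak{g}}}
\newcommand\cF{{\mathcal{F}}}

\begin{document}
\title[Cluster realization of Weyl groups by summation by parts]
{Cluster realization of Weyl groups\\ by summation by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inoue realized the Weyl group of a finite dimensional simple Lie algebra $\mg$ by mutation sequences of a periodic quiver $Q_m(\mg)$, showed that reduced words give green sequences, and derived a Weyl group symmetry of $q$-characters at roots of unity. We give an elementary and self-contained proof of these results. For every $\mg$ the oriented circles of $Q_m(\mg)$ form a simply-laced Dynkin diagram. Hence only the braid relation of type $A_2$ needs an argument, and it follows from the product rule for step functions. Neither the periodicity theorem nor sign coherence is used.
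\end{abstract}

\maketitle

\section{Introduction}

The mutation sequences that return a quiver $Q$ to itself form its {\em cluster modular group} $\Gamma_Q$. A suitably attached oriented circle $P$ in $Q$ gives an involution $R(P)\in\Gamma_Q$. It appeared in the study of maximal green sequences \cite{Bu}, and was used to realize Weyl groups in \cite{GS16,ILP,IIO}.

For a finite dimensional simple Lie algebra $\mg$ and an integer $m\geq 2$, Inoue \cite{I21} considered a periodic version $Q_m(\mg)$ of the quiver of Hernandez and Leclerc \cite{HL}, and products $R_i$ of such involutions, one for each simple root. The main theorem \cite[Theorem 3.7]{I21} says that the $R_i$ define an action of the Weyl group $W(\mg)$ on seeds, that reduced words give green sequences, and that the longest element gives a maximal green sequence. The action lifts to the variables of the $q$-characters at a root of unity, and fixes these characters \cite[Theorem 4.12, Proposition 4.13]{I21}.

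The proof in \cite{I21} takes several properties of $R(P)$ from earlier papers. It reduces the braid relations to tropical identities by the periodicity theorem \cite{IIKKN}, a deep result on general cluster algebras, and checks these identities in rank two. The lift requires further identities, treated separately for simple, double and triple edges of the Dynkin diagram.

In this paper we prove these statements (Theorems \ref{thm:main} and \ref{thm:y}) from the definition of mutation and textbook facts on Weyl groups. There are two ideas.
\begin{itemize}
\item The circles of $Q_m(\mg)$ are the vertices of a simply-laced Dynkin diagram $\Delta$, and the individual $R(P)$ generate the Weyl group $W(\Delta)$. The relations of order $4$ and $6$ among the $R_i$ then say only that the Coxeter numbers of $A_3$ and $D_4$ are $4$ and $6$.
\item When the vertices are drawn as intervals of the real line, $R(P)$ becomes a rescaling by a discrete primitive. The relation of order $3$ is then summation by parts. The same computation proves it for the lifted action.
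\end{itemize}
One small table remains (Lemma \ref{lem:rank2}). It is used only for the statement on green sequences.

Several ingredients have precedents. Goncharov and Shen \cite[\S 10.3]{GS19} obtain Weyl group actions for quivers of cyclic words, in the framework of moduli spaces of local systems. Our intervals present $Q_m(\mg)$ as such a quiver for $\Delta$, so the $X$-part of Proposition \ref{prop:rel} should be regarded as a direct proof of a case of their theorem. Masuda, Okubo and Tsuda \cite[\S 4.3]{MOT} prove the braid relation for two circles in a ladder shape by combinatorics of mutations, and the induction scheme in Lemma \ref{lem:circle} is that of \cite{MOT,I21}. For generic $q$, Frenkel and Hernandez \cite{FH} construct a Weyl group action on a sum of completions. Their proof in type $A_2$ uses an identity which is a form of our \eqref{eq:parts}, while for $B_2$ and $G_2$ they use $TQ$-relations. The diagram $\Delta$ is the unfolding used by Fujita and Oh \cite{FO}, and the involutions of $\C(y)$ attached to single circles appear in \cite{IY}. A reduction to the simply-laced case for a related problem on infinite quivers is announced in \cite[\S 3.2]{GHL}.

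\subsection*{Contents of the paper}
Conventions are collected in \S 2. In \S 3 we describe the quiver by intervals, compute $R(P)$, and prove the main theorem. The lift to $q$-characters is in \S 4.

\section{Notation and Definitions}

\subsection{Seed mutation}
A quiver $Q$ on a finite set $I$ is identified with its skew-symmetric exchange matrix $\ve$, so opposite arrows cancel. A {\em seed} $(Q,\mathbf X,\mathbf A)$ consists of $Q$ and two tuples $(X_a)_{a\in I}$, $(A_a)_{a\in I}$, each algebraically independent, in a field $\cF\supset\C$. The mutation $\mu_k$ adds an arrow $a\to b$ for each path $a\to k\to b$ and reverses the arrows at $k$. It replaces $X_k$ by $X_k^{-1}$, and the other $X_a$ and $A_k$ by
\[
X_a'=\begin{cases}X_a(1+X_k)^{\ve_{ka}}&\ve_{ka}\geq0,\\
X_a(1+X_k^{-1})^{\ve_{ka}}&\ve_{ka}\leq0,\end{cases}
\qquad
A_k'=\frac1{A_k}\Bigl(\prod_{k\to a}A_a+\prod_{a\to k}A_a\Bigr).
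\]
The other $A_a$ are unchanged. Compositions of mutations and permutations of $I$ are read from right to left. Those preserving $Q$, taken modulo those preserving the seed, form the group $\Gamma_Q$.

\medskip
\paragraph{\textbf{Green sequences}}
{\em Tropical} $X$-variables $x_a$ are Laurent monomials in indeterminates $\boldsymbol\xi=(\xi_a)_{a\in I}$. They mutate by the rule for $X_a$, with $+$ replaced by the operation $\oplus$ that takes the minimum of each exponent. Starting from $\mathbf x=\boldsymbol\xi$, their exponents record the orders of vanishing of the mutated $X$-variables along the initial ones. Hence the tropical seed reached from $\boldsymbol\xi$ by a sequence preserving $Q$ depends only on its class in $\Gamma_Q$.

A monomial is {\em positive} ({\em negative}) if all its exponents are $\geq0$ ($\leq0$). A mutation sequence is {\em green} if each mutation takes place at a vertex whose current tropical variable is positive. The starting point is $\boldsymbol\xi$ unless another is specified. A green sequence is {\em maximal green} if all variables are negative at its end.

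\subsection{Lie algebras and Weyl groups}
Let $\alpha_i$ $(i\in S=\{1,\dots,\ell\})$ be the simple roots of $\mg$, numbered as in \cite{I21}, and $C_{ij}=2(\alpha_i,\alpha_j)/(\alpha_i,\alpha_i)$. Normalize $d_i=(\alpha_i,\alpha_i)/2$ so that its minimum is $1$, and let $d'\in\{1,2,3\}$ be its maximum. For adjacent nodes write $i\succ j$ if $d_i>d_j$, or if $d_i=d_j$ and $i>j$.

We write $|w|$ for the length of $w\in W(\mg)$, and use three standard facts \cite[\S\S 1.9, 1.10, 3.16, 3.18]{Hu}.
\begin{itemize}
\item[(W1)] $W(\mg)$ is presented by $s_i^2=(s_is_j)^{m_{ij}}=1$, where $m_{ij}=2,3,4,6$ for $C_{ij}C_{ji}=0,1,2,3$. It acts faithfully on the root lattice by $s_i\alpha_j=\alpha_j-C_{ij}\alpha_i$.
\item[(W2)] If $w''$ is shortest in the coset $\langle s_i,s_j\rangle w''$, then $|w'w''|=|w'|+|w''|$ for all $w'\in\langle s_i,s_j\rangle$.
\item[(W3)] In types $A_1,A_2,A_3,D_4$, a product of all the simple reflections (a Coxeter element) has order $2,3,4,6$ respectively.
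\end{itemize}

\section{Cluster realization of Weyl groups}

\subsection{The periodic quiver $Q_m(\mg)$}
Fix $m\geq2$ and put $N=d'm$. The quiver $Q_m(\mg)$ has vertices $v^i_n$ $(i\in S,\ n\in\Z/N\Z)$ and arrows
\begin{equation}\label{eq:arrows}
v^i_n\to v^i_{n+d_i}\quad(i\in S),\qquad\quad
v^i_n\to v^j_n,\quad v^j_{n+d_i}\to v^i_n\quad(i\succ j).
\end{equation}
This is the quiver of \cite[\S\S 3.1, 3.2]{I21}. For $B_\ell$ and $F_4$, the half-integer subscript $n$ used there has become $2n$ for long roots and $2n+1$ for short roots.

The vertices with a fixed $i$ form {\em row $i$}. It splits into $d_i$ oriented circles $P_{i,\gamma}=\{v^i_n;\ n\equiv\gamma \bmod d_i\}$ of length $N/d_i\geq2$. Let $\Delta$ be the graph on the set of these circles whose edges are
\[
P_{i,\gamma}\sim P_{j,\gamma'}\qquad\text{for } i\succ j,\quad \gamma\equiv\gamma' \bmod d_j .
\]
Two circles are joined by arrows exactly when they are adjacent in $\Delta$. For simply-laced $\mg$, the graph $\Delta$ is the Dynkin diagram of $\mg$. For $B_\ell$, $C_\ell$, $F_4$, $G_2$ it is $A_{2\ell-1}$, $D_{\ell+1}$, $E_6$, $D_4$ respectively.

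\medskip
\paragraph{\textbf{Vertices as intervals}}
The Dynkin diagram is a tree, so we can choose $\theta_i\in(0,1)$ with $\theta_i>\theta_j$ whenever $i\succ j$. Draw $v^i_n$ as the open interval $(n+\theta_i,\,n+d_i+\theta_i)\subset\R$, up to translation by $N$. The intervals of $P=P_{i,\gamma}$ are the components of $\R\setminus E_P$, where $E_P=\gamma+\theta_i+d_i\Z$. Note that
\[
E_P\cap E_{P'}=\emptyset\qquad\text{if }P\sim P'.
\]

\begin{lem}\label{lem:intervals}
Let $a=(z,z')$ be a vertex of a circle adjacent to $P$. Then $a$ contains fewer than $|P|$ points of $E_P$. If it contains none, it is not joined to $P$. Otherwise its arrows with $P$ are $a\to b$ and $b'\to a$, where $b,b'\in P$ contain $z,z'$ respectively.
\end{lem}

\begin{proof}
Let $i\succ j$. If $a=v^i_n$ and $P$ is in row $j$, then $z\in v^j_n$, $z'\in v^j_{n+d_i}$, and $a$ contains $d_i/d_j<N/d_j$ points of $E_P$. If $a=v^j_n$ and $P$ is in row $i$, then $a$ meets $E_P$ only when $v^i_n\in P$. In that case it contains one point, and $z\in v^i_{n-d_i}$, $z'\in v^i_n$. Now compare with \eqref{eq:arrows}.
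\end{proof}

\subsection{The mutation sequence along a circle}
In this subsection $Q$ is any quiver, and $P:v_1\to\dots\to v_p\to v_1$ is an oriented circle with $p\geq2$ and no further arrows among its vertices. (For $p=2$ the two arrows cancel.) Subscripts of vertices are read modulo $p$, and $X_n,A_n,\mu_n$ refer to $v_n$. We assume that $P$ is {\em simply attached}: each vertex $a\notin P$ is either not joined to $P$, or joined by exactly two arrows
\[
a\to v_k,\qquad v_l\to a,\qquad k<l<k+p.
\]
We call $[k,l]$, up to translation by $p$, the {\em arc} of $a$. A vertex not joined to $P$ has a trivial arc, with $k=l$. Define
\[
R(P)=\mu_1\cdots\mu_{p-2}\circ(v_{p-1},v_p)\circ\mu_p\mu_{p-1}\circ\mu_{p-2}\cdots\mu_1 .
\]

Choose $h_n\in\cF^\times$ $(n\in\Z)$ with $X_n=h_{n-1}/h_n$. They are unique up to a common factor, and $h_{n+p}=\kappa h_n$ with $\kappa=(X_1\cdots X_p)^{-1}$. Put
\begin{equation}\label{eq:uf}
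u_n=h_{n-1}+h_{n-2}+\dots+h_{n-p},\qquad
f=\sum_{n=1}^{p}\frac{B_n}{A_nA_{n+1}},
\end{equation}
where $B_n$ is the product of the $A_a$ over all $a$ whose arc contains $[n,n+1]$ modulo $p$. Since $u_{n+1}-u_n=(1-\kappa^{-1})h_n$, we have $h_nu_{n-1}+h_{n-1}u_{n+1}=(h_{n-1}+h_n)u_n$. For $\widetilde X_n:=X_nu_{n+1}/u_{n-1}$ this gives
\begin{equation}\label{eq:key}
1+\widetilde X_n=(1+X_n)\frac{u_n}{u_{n-1}},\qquad
1+\widetilde X_n^{-1}=(1+X_n^{-1})\frac{u_n}{u_{n+1}}.
\end{equation}

\begin{lem}[Cf. \cite{GS16,MOT,I21}]\label{lem:circle}
The sequence $R(P)$ preserves $Q$. For $v_n\in P$, and for $a\notin P$ with arc $[k,l]$, it acts by
\begin{equation}\label{eq:action}
X_n\mapsto X_n\frac{u_{n+1}}{u_{n-1}},\qquad
X_a\mapsto X_a\frac{u_k}{u_l},\qquad
A_n\mapsto fA_n,\qquad A_a\mapsto A_a .
\end{equation}
In particular its action does not depend on the choice of $v_1$.
\end{lem}

\begin{proof}
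Let $p=2$. Then $\ve_{12}=0$ and $\ve_{a1}=-\ve_{a2}$. The arrows added by $\mu_1$ and $\mu_2$ cancel each other, and the transposition restores the arrows at $P$. We get $X_1\mapsto X_2^{-1}=\kappa X_1=X_1u_2/u_0$. A variable $X_a$ with arc $[1,2]$ is multiplied by
\[
\frac{1+X_2}{1+X_1^{-1}}=\frac{h_0+h_{-1}}{h_1+h_0}=\frac{u_1}{u_2}.
\]
Also $A_1\mapsto(B_1+B_2)/A_2=fA_1$. The remaining cases are symmetric.

Let $p\geq3$. In $\mu_1(Q)$ the vertices $v_2,\dots,v_p$ form a circle $P'$. We index it by $\Z\setminus(1+p\Z)$, so that $0$ and $2$ are consecutive. By the mutation rule, $P'$ is simply attached: $v_1$ has the arc $[0,2]$, a nontrivial arc $[1,l]$ becomes $[2,l]$, a nontrivial arc $[k,1]$ becomes $[k,0]$, and the other arcs are unchanged. We have $R(P)=\mu_1R(P')\mu_1$, so $R(P)$ preserves $Q$ by induction.

{\em The $X$-variables.} The mutation $\mu_1$ gives $X_0'=h_{-1}/(h_0+h_1)$ and $X_2'=(h_0+h_1)/h_2$. Thus it merges $h_0,h_1$ into $h_0+h_1$, and the $u_n$ with $n\not\equiv1$ are the same for $P'$ as for $P$. Let $\widetilde{\mathbf X}$ be the tuple asserted in \eqref{eq:action}. We must show $\mu_1\widetilde{\mathbf X}=R(P')\mu_1\mathbf X$, so we compute the ratio of $\mu_1\widetilde{\mathbf X}$ to $\mu_1\mathbf X$ at each vertex $b$. At $b=v_1$ it is $u_0/u_2$. Elsewhere, by \eqref{eq:key}, it is $\widetilde X_b/X_b$ multiplied by $u_1/u_0$ if $v_1\to b$, by $u_2/u_1$ if $b\to v_1$, and by $1$ otherwise. This gives
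\[
\frac{u_3}{u_0}\ \text{ at }v_2,\qquad
\frac{u_2}{u_{-1}}\ \text{ at }v_0,\qquad
\frac{u_2}{u_l}\ \text{ for an arc }[1,l],\qquad
\frac{u_k}{u_0}\ \text{ for an arc }[k,1].
\]
All the ratios are the factors which \eqref{eq:action} prescribes for $P'$.

{\em The $A$-variables.} Let $D$ be the product of the $A_a$ whose arc has $1$ in its interior. The exchange relation reads $DA_1A_1'=B_0A_2+B_1A_0$, that is,
\[
\frac{B_0}{A_0A_1}+\frac{B_1}{A_1A_2}=\frac{DA_1'}{A_0A_2}.
\]
Hence $f$ is the same for $P'$ as for $P$. By induction $R(P')$ multiplies $A_2,\dots,A_p$ by $f$ and fixes the rest. The exchange relation is linear in $A_0,A_2$, so the last $\mu_1$ produces $fA_1$.
\end{proof}

\begin{cor}\label{cor:trop}
On a tropical seed with $x_1,\dots,x_p$ positive, $R(P)$ is green and acts by $x_n\mapsto x_{n-1}^{-1}$ and $x_a\mapsto x_a\,x_kx_{k+1}\cdots x_{l-1}$.
\end{cor}

\begin{proof}
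Tropically $u_n=h_{n-1}(1\oplus x_{n-1}\oplus x_{n-1}x_{n-2}\oplus\cdots)=h_{n-1}$, which gives the formulas. Greenness is clear for $p=2$. For $p\geq3$ the first $\mu_1$ is green, and changes the variables of $P'$ only by $x_0\mapsto x_0x_1$. So $R(P')$ is green by induction. After it, $v_1$ carries the positive variable $x_1^{-1}(x_0x_1)=x_0$, and the last $\mu_1$ is green.
\end{proof}

\subsection{The braid relation}\label{subsec:braid}
We return to $Q_m(\mg)$. Its circles are simply attached by Lemma \ref{lem:intervals}, so $R(P)\in\Gamma_{Q_m(\mg)}$ for all $P\in\Delta$. We rewrite \eqref{eq:action} in terms of intervals.

A {\em step function} is a locally constant $\cF$-valued function $U$ on the complement of an $N$-periodic discrete subset of $\R$. Its {\em jump} at $z$ is $U(z+)-U(z-)$. A function has {\em multiplier} $\kappa$ if translation by $N$ multiplies it by $\kappa$. If $h:E_P\to\cF$ has multiplier $\kappa\neq0,1$, then
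\[
\Bigl(\int h\Bigr)(t):=\frac1{1-\kappa^{-1}}\sum_{z\in E_P,\ t-N<z<t}h(z)
\]
is a step function with multiplier $\kappa$, with jump $h(z)$ at $z\in E_P$ and no other jumps. It is the only one, since a constant with multiplier $\kappa\neq1$ is zero.

Represent the $X$-variables by functions $h_P:E_P\to\cF^\times$ $(P\in\Delta)$ with
\[
X_a=h_P(z)/h_P(z')\qquad\text{for }a=(z,z')\in P.
\]
(These are analogues of the Toda variables $s_i(n)$ of \cite[\S 5]{I21}.) The multiplier of $h_P$ is $\kappa_P=\prod_{a\in P}X_a^{-1}$. In every seed the $\kappa_P$ are algebraically independent and $\int h_P$ vanishes nowhere, because the $X_a$ are algebraically independent.

Let $U$ be a nowhere vanishing step function which has a multiplier and jumps only on $E_P$. Define the {\em rescaling} $G_P(U)$ by
\begin{equation}\label{eq:G}
h_P(z)\mapsto\frac{h_P(z)}{U(z-)U(z+)},\qquad
h_{P'}(z)\mapsto U(z)\,h_{P'}(z)\quad(P'\sim P),
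\end{equation}
the other functions being unchanged. Rescalings by given functions commute, $G_P(U)G_P(V)=G_P(UV)$, and a constant $U$ does not change the $X$-variables. The value of $\int h_P$ on $v_n$ is $u_n$, up to a constant factor. So Lemmas \ref{lem:intervals} and \ref{lem:circle} say the following.
\begin{itemize}
\item[(X)] $R(P)$ acts on the $X$-variables as $G_P(\int h_P)$.
\item[(A)] $R(P)$ multiplies the $A$-variables of $P$ by $f_P$ and fixes the others. The element $f_P$, given by \eqref{eq:uf}, is homogeneous of degree $-2$ in the variables of $P$, of degree $1$ in those of each $P'\sim P$, and involves no others.
\end{itemize}
The degree $1$ in (A) holds because each point of $E_P$ lies in exactly one interval of $P'$.

\begin{prop}\label{prop:rel}
In $\Gamma_{Q_m(\mg)}$ we have $R(P)^2=1$. If $P\sim P'$, then
\[
R(P)R(P')R(P)=R(P')R(P)R(P').
\]
Otherwise $R(P)$ and $R(P')$ commute.
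\end{prop}

\begin{proof}
Write $h=h_P$ and $U=\int h$. The rescaled function $h(z)/(U(z-)U(z+))$ has the primitive $-1/U$, so $R(P)^2$ acts as $G_P(-1)$. On the $A$-variables the two successive factors are $f_P$ and $f_P^{-1}$. Hence $R(P)^2=1$. If $P'\neq P$ is not adjacent to $P$, then $R(P)$ changes neither $h_{P'}$ nor $f_{P'}$, and vice versa. So the two commute.

Let $P\sim P'$. Put $h'=h_{P'}$ and
\[
U'=\int h',\qquad V=\int U'h,\qquad V'=\int Uh' .
\]
Since $E_P$ and $E_{P'}$ are disjoint, the jumps of $UU'$ are $U'h$ on $E_P$ and $Uh'$ on $E_{P'}$. Its multiplier is $\kappa_P\kappa_{P'}\neq1$. Therefore
\begin{equation}\label{eq:parts}
UU'=V+V'.
\end{equation}
Apply $R(P)$, $R(P')$, $R(P)$ in turn. The first step is $G_P(U)$, and turns $h'$ into $Uh'$. So the second step is $G_{P'}(V')$, after which $h$ has become $V'(z)h(z)/(U(z-)U(z+))$, with multiplier $\kappa_{P'}$. The primitive of this function is
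\[
V/U=U'-V'/U .
\]
Indeed, the left side has multiplier $\kappa_{P'}$ and jumps only on $E_P$, and the right side shows that the jumps there are as required. So the third step is $G_P(V/U)$. The total effect is $G_P(V)\,G_{P'}(V')$, which is symmetric in $P$ and $P'$.

By (A), the three steps multiply the $A$-variables of $P$, $P'$, $P$ by $f_P$, by $f_Pf_{P'}$, and by $f_P\cdot f_P^{-2}\cdot f_Pf_{P'}=f_{P'}$. In total both circles are multiplied by $f_Pf_{P'}$, which is again symmetric.
\end{proof}

\subsection{Weyl group action and green sequences}
For $i\in S$ put $R_i=\prod_\gamma R(P_{i,\gamma})$. The circles of one row are pairwise non-adjacent, so the factors commute. Call a row of a tropical seed {\em positive} if all its variables are positive. By Corollary \ref{cor:trop}, if row $i$ is positive, then $R_i$ is green and acts by
\begin{equation}\label{eq:Rtrop}
x^i_n\mapsto(x^i_{n-d_i})^{-1},\qquad
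x^j_n\mapsto\begin{cases}
x^j_n\,x^i_{n-d_i}&i\succ j,\\
x^j_n\,x^i_nx^i_{n+d_i}\cdots x^i_{n+d_j-d_i}&j\succ i,
\end{cases}
\end{equation}
leaving the other rows unchanged.

\begin{lem}\label{lem:rank2}
Let $i\neq j$, and suppose that rows $i$ and $j$ are positive. Apply $R_i$ and $R_j$ alternately, starting with either one. In each of the first $m_{ij}$ steps, the row about to be mutated is positive.
\end{lem}

\begin{proof}
This is clear if $m_{ij}=2$. Let $i\succ j$ and $\rho=d_i/d_j$, so that $m_{ij}=3,4,6$ for $\rho=1,2,3$. Write monomials additively. Let $\sigma$ be the shift $(\sigma x)_n=x_{n-d_j}$, and put $[k]=1+\sigma+\dots+\sigma^{k-1}$, $[0]=0$. For $a=x^j$ and $b=\sigma^{\rho-1}x^i$, formula \eqref{eq:Rtrop} reads
\[
R_j:(a,b)\mapsto(-\sigma a,\ b+[\rho]a),\qquad
R_i:(a,b)\mapsto(a+\sigma b,\ -\sigma^\rho b).
\]
So the rows about to be mutated are, successively:
\[
\begin{array}{l|l|l}
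\text{step}&\text{starting with }R_j&\text{starting with }R_i\\ \hline
1&a&b\\
2&[\rho]a+b&a+\sigma b\\
3&\sigma^2[\rho-1]a+\sigma b&[\rho]a+\sigma[\rho-1]b\\
4\quad(\rho\geq2)&\sigma^2[\rho][\rho-2]a+\sigma[\rho-1]b&\sigma^2[\rho-1]a+\sigma^3[\rho-2]b\\
5\quad(\rho=3)&\sigma^5a+\sigma^3b&\sigma^2[3]a+\sigma^3b\\
6\quad(\rho=3)&\sigma^3b&\sigma^5a
\end{array}
\]
Each entry has nonnegative coefficients, which also justifies using \eqref{eq:Rtrop} to compute the next one.
\end{proof}

We can now prove the main theorem of \cite{I21}, together with its extension to $W(\Delta)$.

\begin{thm}\label{thm:main}
Let $\mg$ be a finite dimensional simple Lie algebra and $m\geq2$.
\begin{enumerate}
\item We have $R_i^2=(R_iR_j)^{m_{ij}}=1$ on seeds, and $s_i\mapsto R_i$ defines an injective homomorphism $R:W(\mg)\to\Gamma_{Q_m(\mg)}$. Likewise, the $R(P)$ define an injective homomorphism $W(\Delta)\to\Gamma_{Q_m(\mg)}$.
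\item If $s_{i_k}\cdots s_{i_1}$ is a reduced expression of $w\in W(\mg)$, then $R_{i_k}\cdots R_{i_1}$ is a green sequence for $Q_m(\mg)$. If $w$ is the longest element $w_0$, it is maximal green.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Proposition \ref{prop:rel} gives the homomorphism from $W(\Delta)$, and $R_i^2=1$. For $i\neq j$, the subgraph of $\Delta$ formed by the circles of rows $i$ and $j$ is a disjoint union of copies of $A_1$, $A_2$, $A_3$ or $D_4$, according as $C_{ij}C_{ji}=0,1,2$ or $3$. The element $R_iR_j$ is the image of a product of Coxeter elements, one for each copy. Hence $(R_iR_j)^{m_{ij}}=1$ by (W3).

By \eqref{eq:G}, $R(P)$ sends $\kappa_P$ to $\kappa_P^{-1}$, sends $\kappa_{P'}$ to $\kappa_P\kappa_{P'}$ for $P'\sim P$, and fixes the other multipliers. This is the action on the root lattice of $\Delta$. Let $\kappa_i$ be the product of the $\kappa_P$ over row $i$. Each circle of row $i$ is adjacent to $-C_{ij}$ circles of row $j\neq i$, so $R_i$ sends $\kappa_j$ to $\kappa_j\kappa_i^{-C_{ij}}$ for all $j$. This is the action on the root lattice of $\mg$. Both actions are faithful by (W1).

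(2) By (1), the tropical seed $R(w)\boldsymbol\xi$ depends only on $w$. We claim that
\begin{equation}\label{eq:pos}
|s_jw|>|w|\quad\Longrightarrow\quad\text{row $j$ of $R(w)\boldsymbol\xi$ is positive.}
\end{equation}
We follow the usual proof of positivity of roots \cite[\S 5.4]{Hu}, by induction on $|w|$. The case $w=1$ is clear. Otherwise choose $i$ with $|s_iw|<|w|$, so that $i\neq j$. Write $w=w'w''$ as in (W2). Then $|w''|<|w|$, and rows $i$ and $j$ of $R(w'')\boldsymbol\xi$ are positive by induction. Also $|s_jw'|>|w'|$, so $s_j$ followed by a reduced word of $w'$ is an alternating word of length at most $m_{ij}$. Lemma \ref{lem:rank2} now gives \eqref{eq:pos}.

By \eqref{eq:pos}, each factor of $R_{i_k}\cdots R_{i_1}$ is applied to a positive row, and so is green. Finally, for any $j$ write $w_0=s_jw$. Row $j$ of $R(w)\boldsymbol\xi$ is positive by \eqref{eq:pos}, so row $j$ of $R(w_0)\boldsymbol\xi$ is negative by \eqref{eq:Rtrop}.
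\end{proof}

\begin{remark}
The linear maps in Lemma \ref{lem:rank2} are also computed in \cite{I21}, where they are related to the braid group action studied in \cite{CM}. Here they play no role in part (1).
\end{remark}

\section{Application to the $q$-characters}

Let $\C(y)$ be the field of rational functions in variables $y_i(n)$ $(i\in S,\ n\in\Z/N\Z)$, labelled like the vertices. Put
\begin{equation}\label{eq:Xy}
X^i_n=\frac{1}{y_i(n)\,y_i(n+d_i)}\prod_{j\succ i}y_j(n)\ \prod_{j\prec i}\ \prod_{k=1}^{d_i/d_j}y_j(n+kd_j).
\end{equation}
This is the monomial $a_i(n)^{-1}$ of \cite[\S 4.4]{I21}, which corresponds to the Frenkel--Reshetikhin monomial $A_{i,a}^{-1}$. By \cite{FR,FM1,FM2}, the $q$-characters at the corresponding root of unity that are written in these variables lie in the ring
\[
\mathcal Y_\chi=\bigcap_{i\in S}\Z\bigl[\,y_j(n)^{\pm1},\ y_i(n)(1+X^i_n);\ j\neq i,\ n\in\Z/N\Z\,\bigr];
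\]
see \cite[\S 4.6]{I21} for the dictionary. This fact serves only to interpret the theorem below. Following \cite[\S 4.5]{I21}, let $r_i$ fix $y_j(n)$ for $j\neq i$, and set
\begin{equation}\label{eq:ri}
r_i(y_i(n))=y_i(n)\,X^i_{n-d_i}\frac{f(i,n-2d_i)}{f(i,n-d_i)},\qquad
f(i,n)=1+\sum_{k=0}^{N/d_i-2}X^i_nX^i_{n-d_i}\cdots X^i_{n-kd_i}.
\end{equation}

\begin{thm}\label{thm:y}
For every $m\geq2$, the $r_i$ define an action of $W(\mg)$ on $\C(y)$. The substitution \eqref{eq:Xy} intertwines $R_i$ with $r_i$, and every element of $\mathcal Y_\chi$ is invariant.
\end{thm}

\begin{proof}
Attach $y_i(n)$ to the left endpoint $z$ of $v^i_n\in P$, and denote it by $y_P(z)$. Then \eqref{eq:Xy} says
\begin{equation}\label{eq:Xy2}
X_a=\frac1{y_P(z)\,y_P(z')}\prod_{P'\sim P}\ \prod_{\zeta\in E_{P'}\cap a}y_{P'}(\zeta)
\qquad\text{for }a=(z,z')\in P.
\end{equation}
At first regard the $X$'s and the $y$'s as independent. Extend $G_P(U)$ by
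\[
y_P(z)\mapsto y_P(z)\,U(z-)/U(z+),
\]
fixing the $y$'s of the other circles. The extended rescalings still commute and are multiplicative in $U$, and constants still act trivially on the $X$'s and $y$'s. So the proofs of Proposition \ref{prop:rel} and Theorem \ref{thm:main}\,(1) show that the extended maps $R(P)=G_P(\int h_P)$ and their products $R_i$ satisfy the relations of $W(\Delta)$ and $W(\mg)$.

The rescaling $G_P(U)$ preserves \eqref{eq:Xy2}. For $a=(z,z')\in P$ both sides are multiplied by $U(z'+)/U(z-)$. For $a=(z,z')$ on an adjacent circle both sides are multiplied by $U(z)/U(z')$, since the product telescopes. Other vertices are unaffected. The maps $R(P)$ are subtraction-free by \eqref{eq:uf}, so they are defined at all positive real points. They therefore restrict to the positive part of the locus \eqref{eq:Xy2}, on which the $y$'s are coordinates, and the relations persist there.

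In the notation of \eqref{eq:uf}, $R(P)$ multiplies the $y$-variable of $v_n$ by $u_{n-1}/u_n$. Since $u_n=h_{n-1}(1+X_{n-1}+X_{n-1}X_{n-2}+\cdots)$, with $|P|$ terms, this is the factor in \eqref{eq:ri}. Hence $R_i$ restricts to $r_i$, which proves the first two claims. By \eqref{eq:key}, $1+X_n$ is multiplied by the inverse factor $u_n/u_{n-1}$. Thus $r_i$ fixes $y_i(n)(1+X^i_n)$, and with it all of $\mathcal Y_\chi$.
\end{proof}

\begin{thebibliography}{IIKKN}

\bibitem[Bu]{Bu} E.~Bucher, Maximal green sequences for cluster algebras associated to orientable surfaces with empty boundary, Arnold Math. J. 2 (2016).

\bibitem[CM]{CM} V.~Chari and A.~Moura, Characters and blocks for finite-dimensional representations of quantum affine algebras, Int. Math. Res. Not. (2005).

\bibitem[FH]{FH} E.~Frenkel and D.~Hernandez, Weyl group symmetry of $q$-characters, arXiv:2211.09779.

\bibitem[FM1]{FM1} E.~Frenkel and E.~Mukhin, Combinatorics of $q$-characters of finite-dimensional representations of quantum affine algebras, Comm. Math. Phys. 216 (2001).

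\bibitem[FM2]{FM2} E.~Frenkel and E.~Mukhin, The $q$-characters at roots of unity, Adv. Math. 171 (2002).

\bibitem[FR]{FR} E.~Frenkel and N.~Reshetikhin, The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras, Contemp. Math. 248 (1999).

\bibitem[FO]{FO} R.~Fujita and S.-j.~Oh, Q-data and representation theory of untwisted quantum affine algebras, Comm. Math. Phys. 384 (2021).

\bibitem[GHL]{GHL} C.~Geiss, D.~Hernandez and B.~Leclerc, Representations of shifted quantum affine algebras and cluster algebras II: Non simply-laced types and cluster expansions, arXiv:2610.37184.

\bibitem[GS16]{GS16} A.~Goncharov and L.~Shen, Donaldson--Thomas transformations of moduli spaces of $G$-local systems, arXiv:1602.06479.

\bibitem[GS19]{GS19} A.~Goncharov and L.~Shen, Quantum geometry of moduli spaces of local systems and representation theory, arXiv:1904.10491.

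\bibitem[HL]{HL} D.~Hernandez and B.~Leclerc, A cluster algebra approach to $q$-characters of Kirillov--Reshetikhin modules, J. Eur. Math. Soc. 18 (2016).

\bibitem[Hu]{Hu} J.~E.~Humphreys, {\em Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem[I21]{I21} R.~Inoue, Cluster realization of Weyl groups and $q$-characters of quantum affine algebras, Lett. Math. Phys. 111 (2021), arXiv:2003.04491.

\bibitem[IIO]{IIO} R.~Inoue, T.~Ishibashi and H.~Oya, Cluster realizations of Weyl groups and higher Teichm\"uller theory, arXiv:1902.02716.

\bibitem[IIKKN]{IIKKN} R.~Inoue, O.~Iyama, B.~Keller, A.~Kuniba and T.~Nakanishi, Periodicities of T-systems and Y-systems, dilogarithm identities, and cluster algebras I: type $B_r$, Publ. Res. Inst. Math. Sci. 49 (2013).

\bibitem[ILP]{ILP} R.~Inoue, T.~Lam and P.~Pylyavskyy, On the cluster nature and quantization of geometric $R$-matrices, arXiv:1607.00722.

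\bibitem[IY]{IY} R.~Inoue and T.~Yamazaki, Invariants of Weyl group action and $q$-characters of quantum affine algebras, arXiv:2207.09867.

\bibitem[MOT]{MOT} T.~Masuda, N.~Okubo and T.~Tsuda, Birational Weyl group actions and $q$-Painlev\'e equations via mutation combinatorics in cluster algebras, arXiv:2303.06704.

\end{thebibliography}
\end{document}
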